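\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bfseries Low Moments of Long Character Sums\\ with Multiplicative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the $2q$-th moment, $0\le q\le1$, of
$\sum_{n\le x}h(n)\chi(n)$ over the characters modulo a prime $r$, for all
lengths $x\le r$ outside a set of arbitrarily small logarithmic density. Here
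$h$ is any multiplicative function bounded by $1$ and unimodular on the primes,
such as the M\"obius function. The order was previously known for
$x\le r^{1/2-\varepsilon}$. At every length up to $r^{1-\varepsilon}$ we
determine the moment up to a power of $\log\log x$.
\end{abstract}

\section{INTRODUCTION}

A basic question about character sums is how large they typically are. Let $r$
be a large prime, and let $\mathcal H$ be the class of multiplicative functions
$h$ with $|h(p)|=1$ at all primes and $|h(n)|\le1$ for all $n$. It contains the
M\"obius and Liouville functions. For $h\in\mathcal H$ and $0\le q\le1$ put
$$
\mathcal M_q(x)=\frac1{r-1}\sum_{\chi\bmod r}\Big|\sum_{n\le x}h(n)\chi(n)\Big|^{2q}.
$$
Orthogonality gives $\mathcal M_q(x)\le x^q$ for $x<r$. The usual model for
$\chi$ is a Steinhaus random multiplicative function $f$, which is completely
multiplicative with the $f(p)$ independent and uniform on the unit circle.
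Proving a conjecture of Helson \cite{Helson}, Harper \cite[Theorem 1]{H1} showed
that
\begin{equation}\label{eq:rmf}
\E\Big|\sum_{n\le x}f(n)\Big|^{2q}\asymp
\Big(\frac{x}{1+(1-q)\sqrt{\log\log x}}\Big)^q
\end{equation}
uniformly for large $x$ and $0\le q\le 1$. He later proved
\cite[Theorem 3]{H2} that, uniformly for $h\in\mathcal H$, $1\le x\le r$ and
$0\le q\le1$,
\begin{equation}\label{eq:upper}
\mathcal M_q(x)\ll
\Big(\frac{x}{1+(1-q)\sqrt{\log\log(10\min\{x,r/x\})}}\Big)^q .
\end{equation}
For the Liouville function, Wang--Xu \cite{WX} obtained conditional upper
bounds for still longer sums.

Lower bounds have proved harder. For $x\le\sqrt r$, the work of
La Bret\`eche--Munsch--Tenenbaum \cite{BMT} comes within a power of $\log x$ of
\eqref{eq:upper}. Recently Harper \cite[Theorem 2]{H3} showed that
\eqref{eq:upper} is sharp for all $h\in\mathcal H$ when $x\le r^{0.499}$, and
his proof allows any fixed exponent below $\frac12$. The restriction comes from
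the fourth moment of a Dirichlet polynomial of length about $x$, which
orthogonality evaluates only when $x^2<r$. For $h=1$ he announces in \cite{H3}
an extension to $x\le0.99r$, using special properties of unweighted sums. For
general $h$ there is no symmetry between the lengths $x$ and $r/x$, and we know
of no lower bound comparable to \eqref{eq:upper} once $x>r^{1/2+\varepsilon}$.
The model \eqref{eq:rmf} predicts the following.

\begin{conj}\label{conj}
For fixed $\delta>0$, the bound \eqref{eq:upper} is of the correct order for all
$h\in\mathcal H$, $0\le q\le1$ and $x\le r^{1-\delta}$.
\end{conj}

We prove this for almost all lengths, in the following sense.

\begin{thm}\label{thm:main}
Let $\delta>0$, let $r$ be a prime which is large in terms of $\delta$, and let
$h\in\mathcal H$ and $0\le q\le1$. There is a set $\mathcal E\subset[1,r]$ with
$\int_{\mathcal E}dx/x\le\delta\log r$ such that
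$$
\mathcal M_q(x)\asymp_\delta\Big(\frac{x}{1+(1-q)\sqrt{\log\log(10x)}}\Big)^q
\qquad\text{for all }x\in[1,r]\setminus\mathcal E.
$$
\end{thm}

\begin{cor}\label{cor}
For $\delta$, $r$, $h$ as above there is a set $\mathcal E$ of the same kind such
that, for each $x\in[1,r]\setminus\mathcal E$, there are $\gg_\delta r$
characters $\chi\bmod r$ with
$$
\Big|\sum_{n\le x}h(n)\chi(n)\Big|\asymp_\delta\frac{\sqrt x}{(\log\log(10x))^{1/4}}.
$$
\end{cor}

At a prescribed length we lose a power of $\log\log x$.

\begin{thm}\label{thm:every}
For $0<\delta<\frac14$ there is $C=C(\delta)$ such that, for all large primes $r$,
all $h\in\mathcal H$, $0\le q\le1$ and every $x\in[r^\delta,r^{1-\delta}]$,
$$
\mathcal M_q(x)\ge x^q(\log\log x)^{-C}.
$$
\end{thm}

\begin{rem}
We do not prove Conjecture \ref{conj} at every length. The set $\mathcal E$ may
depend on $h$ and $q$, and we cannot decide whether a given $x>\sqrt r$ lies
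in it.
\end{rem}

\begin{rem}
As in Harper \cite{H3}, we test the character sum against a Perron integral
containing a barrier, which is relaxed as $q\to1$. We also use his way of
conditioning on small primes through polynomials \cite{H2}, and the truncated
exponentials of Radziwi{\l}{\l}--Soundararajan \cite{RS} and
Heap--Soundararajan \cite{HS}. The technique of trading an inaccessible moment
for an average over a continuous parameter is used by Thakur \cite{Th} for
$L$-functions, the parameter being the height. Here it is the length $x$. The
new ingredient is Lemma \ref{lem:upper}, which bounds a moment of order
greater than $2$ of a long polynomial without evaluating its fourth moment.
\end{rem}

Implied constants may depend on $\delta$, but never on $r$, $h$, $q$ or $x$.
Other dependence is shown by subscripts, and $r$ is always large in terms of
$\delta$.

\section{SETUP AND PLAN OF PROOF}

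Fix $0<\delta<\frac14$ and put
$$
L=\log r,\qquad \ell=\log L,\qquad I=[\delta L,(1-\delta)L],\qquad
S(u)=e^{-u/2}\sum_{n\le e^u}h(n)f(n).
$$
The letter $f$ stands either for a Steinhaus function or for a character
modulo $r$. The symbols $\E$, $\PP$ and $\|\cdot\|_m$ refer to the first case,
and $\E_\chi$ is the average over the characters. A \emph{polynomial of length
$X$} is a linear combination of the $f(a)\overline{f(b)}$ with $a,b\le X$. By
orthogonality,
\begin{equation}\label{eq:orth}
\E_\chi P=\E P\qquad\text{for every polynomial $P$ of length less than }r.
\end{equation}
We call a polynomial \emph{short} if it has length $r^{\delta/1000}$. We call a
random variable $T$ \emph{negligible} if $\|T\|_m\ll_{m,A}L^{-A}$ for all $m$
and $A$. Negligible variables will only be multiplied by variables whose $m$-th
moments are $L^{O_m(1)}$, and such products are negligible.

Let $X_j=\exp(Le^{-j})$, so that $\log\log X_j=\ell-j$. Let $j_0$ be a large
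integer depending on $\delta$, and set
$$
j_1=\lceil21\log\ell\rceil,\qquad j_2=\lceil0.99\,\ell\rceil,\qquad
y_1=X_{j_1},\qquad y_2=X_{j_2}.
$$
Thus $\log y_1\asymp L\ell^{-21}$ and $\log y_2\asymp L^{1/100}$. Let $z$ be
completely multiplicative with $z(p)=h(p)f(p)$. For $j_0\le j<j_2$ define
$$
P_j(t)=\sum_{X_{j+1}<p\le X_j}\frac{z(p)}{p^{1/2+it}},\qquad
N_j(t,\alpha)=\sum_{0\le m\le j}\frac{(\alpha P_j(t))^m}{m!},\qquad N_j(t)=N_j(t,1).
$$
As $j_0$ is large, $\prod_{j\ge j_0}X_j^{\,j}\le r^{\delta/1000}$, so the
product of the $N_j(t)$ is short.

Let $J=\lceil4/\delta\rceil$. Fix a smooth $\phi:\R\to[0,1]$ which is positive
exactly on $\big(\frac{\delta}{2J},\frac{1-\delta/2}{J}\big)$, and put
$$
\Pi(t)=\sum_p\phi\Big(\frac{\log p}{L}\Big)\frac{z(p)}{p^{1/2+it}},\qquad
Z(t)=\Pi(t)^J\prod_{j_0\le j<j_1}N_j(t).
$$
The primes in $\Pi$ exceed $X_{j_0}$, and $\|\Pi(t)\|_m\ll_m1$. The polynomial
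$\Pi^J$ has length $r^{1-\delta/2}$, and $|\Pi|^{2J+2}$ still has length
$r^{1-\delta/4}$.

Let $\mathcal S(y)$ be the set of integers with all prime factors in $(100,y]$.
Put
$$
F_y(t)=\sum_{n\in\mathcal S(y)}\frac{h(n)f(n)}{n^{1/2+it}},\qquad
V_y=\frac1{\log y}\int_0^1|F_y(t)|^2\,dt,
$$
and let $F_y^\sharp$ be the part of $F_y$ with $n\le r^{\delta/1000}$. By the
Euler product, $|F_y(t)|\asymp e^{U_y(t)}$, where
$$
U_y(t)=\Re\sum_{100<p\le y}\Big(\frac{z(p)}{p^{1/2+it}}
+\frac{(h(p^2)-\frac12h(p)^2)f(p)^2}{p^{1+2it}}\Big).
$$
We write $H_j(t)=U_{X_j}(t)-(\ell-j)$.

Let $K,K_1\ge1$ be the absolute constants of Lemma \ref{lem:mass} below. The
essential range is $q=1-\eta$ with
\begin{equation}\label{eq:eta}
K_1/\sqrt\ell\le\eta\le\eta_0:=1/(6J+36).
\end{equation}
In this range we set
$$
\Theta=\frac1{\eta\sqrt\ell},\qquad\lambda=e^{K/\eta}\,\Theta,\qquad\rho=\frac{2q}{2q-1}.
$$
Let $\mathcal B(t)$ be the event that $H_j(t)\le-(\log\ell)^2$ for all
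$j_1\le j\le j_2$. In Section \ref{sec:prelim} we construct short non-negative
polynomials $W$ and $\Phi(t)$ which imitate the indicator functions of
$\{V_{y_2}\le\lambda\}$ and of $\mathcal B(t)$. Put
$$
G(t)=W\,\Phi(t)\,F^\sharp_{y_2}(t)\prod_{j_1\le j<j_2}N_j(t),
$$
and let $G^*(t)$ be the same product with $W^*=\min(W,1)$ and
$\Phi^*=\min(\Phi,1)$ in place of $W$ and $\Phi$. Our test function is
\begin{equation}\label{eq:R}
R(u)=\int_0^1G^*(t)Z(t)\,\frac{e^{iut}}{\frac12+it}\,dt.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big|\E_\chi S(u)\overline{R(u)}\big|\le
\big(\E_\chi|S(u)|^{2q}\big)^{1/(2q)}\big(\E_\chi|R(u)|^{\rho}\big)^{1/\rho}.
\end{equation}
Our results rest on three lemmas.

\begin{lem}\label{lem:upper}
In the range \eqref{eq:eta} we have
$\displaystyle\frac1L\int_{-\infty}^\infty\E_\chi|R(u)|^\rho\,du\ll\Theta^{\rho/2}$.
\end{lem}

\begin{lem}\label{lem:lower}
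In the range \eqref{eq:eta} we have $|\E_\chi S(u)\overline{R(u)}|\gg\Theta$ for
every $u\in I$.
\end{lem}

\begin{lem}\label{lem:every}
For every $u\in I$ there is a function $R_1(u)$ of $\chi$ with
$$
|\E_\chi S(u)\overline{R_1(u)}|\gg\ell^{-4}\qquad\text{and}\qquad
\E_\chi|R_1(u)|^{2+2/J}\le\ell^{O(1)}.
$$
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:every} and of Corollary \ref{cor}]
Write $x=e^u$. Since $\delta$ is arbitrary, an exceptional set of $u\in[0,L]$ of
measure $3\delta L$ is acceptable, and we may assume that $u\in I$. The upper
bound in Theorem \ref{thm:main} is then \eqref{eq:upper}.

Assume \eqref{eq:eta}. By Lemma \ref{lem:upper} and Markov's inequality,
$\E_\chi|R(u)|^\rho\ll\Theta^{\rho/2}$ outside a set of measure $\delta L$. For
the remaining $u\in I$, Lemma \ref{lem:lower} and \eqref{eq:holder} give
$\E_\chi|S(u)|^{2q}\gg\Theta^q$, as required. For $\eta<K_1/\sqrt\ell$ we need the
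lower bound $\gg1$. It follows from the case $\eta=K_1/\sqrt\ell$, since
$L^{2q}$ norms increase with $q$.

For the other assertions we use the following consequence of H\"older's
inequality. If $1\le s<s'$, and $\alpha$, $\alpha'$ are the $L^s$ and $L^{s'}$ norms of
$S(u)$ over the characters, then the proportion $\pi$ of $\chi$ with
$|S(u)|>\alpha/2$ satisfies
\begin{equation}\label{eq:PZ}
\pi^{1-s/s'}\ge\tfrac12(\alpha/\alpha')^s .
\end{equation}
Take $s=2-2\eta_0$ and $s'=2-\eta_0$. For $u$ outside the exceptional set for
$\eta_0$ we have $\alpha\gg\ell^{-1/4}$, and $\alpha'\ll\ell^{-1/4}$ by
\eqref{eq:upper}. Hence $|S(u)|\gg\ell^{-1/4}$ for a positive proportion of $\chi$.
This gives Theorem \ref{thm:main} for $\eta>\eta_0$. Removing the $\chi$ for which
$|S(u)|$ exceeds a large multiple of $\alpha'$ gives Corollary \ref{cor}.

Finally, let $s<2$ be conjugate to $2+2/J$, and let $s'=2$. For every $u\in I$ we
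have $\alpha\ge\ell^{-O(1)}$ by Lemma \ref{lem:every}, and $\alpha'\le1$. So
$\pi\ge\ell^{-O(1)}$ by \eqref{eq:PZ}, and Theorem \ref{thm:every} follows.
\end{proof}

Lemma \ref{lem:upper} is proved in Section \ref{sec:upper}. The long part of $R$
is the $J$-th power of a polynomial of small length. One extra factor $|\Pi|^2$
therefore fits into \eqref{eq:orth}, and this shows that the points $t$ where
$\Pi(t)$ is large matter little. At the other points we integrate $|R(u)|^4$ over
$u$ first. This leaves an integral over $t_1+t_4=t_2+t_3$, in which we bound
$\Pi^J$ trivially, so that only short polynomials remain. Nothing is lost,
because the large values of an Euler product form few additive quadruples.
Lemma \ref{lem:lower} is a diagonal computation, carried out in Section
\ref{sec:lower}. In Section \ref{sec:every} we prove Lemma \ref{lem:every} by
keeping only the highest peaks of the Euler product.

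\section{PRELIMINARIES}\label{sec:prelim}

For $y\le y_1$ the difference $F_y(t)-F_y^\sharp(t)$ is negligible. Indeed, by
Rankin's trick its $2m$-th moment is at most
$$
r^{-\delta/(1000\log y_1)}\sum_{n\in\mathcal S(y_1)}\frac{d_m(n)^2}{n^{1-1/\log y_1}}
\ll_m\exp(-\delta\ell^{21}/1000)\,L^{m^2}.
$$
Suprema are always taken over $t\in[0,1]$. We have
$\sup|\xi|\le\int_0^1(|\xi|+|\xi'|)$ for smooth $\xi$, and
$\E|F_y^{(i)}(t)|^2\ll(\log y)^{2i+1}$ for $i\le2$. Taking $\xi=|F_y|^2$ and
$\xi=|F_y'|^2$, we get
\begin{equation}\label{eq:sup}
\PP(\sup H_j>s)\ll e^{-2s}\quad(0\le j\le\ell),\qquad
\E\sup|F_y'|^2\ll(\log y)^4 .
\end{equation}

\begin{lem}\label{lem:cut}
Let $\Lambda$ be large and $d\le\Lambda$. Let $Y=(Y_1,\dots,Y_d)$ consist of
real-valued polynomials of length $y^2$ with $\|Y_i\|_m\le\sqrt m\,\Lambda$ for
all $m\ge2$. Let $\mathcal A\subset\R^d$, and let $\mathcal A^+$ be its
$1$-neighbourhood in the supremum norm. There are polynomials $Q,T\ge0$ of length
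$y^{2\Lambda^{10}}$ such that $\|T\|_m\ll_me^{-\Lambda}$ and, pointwise,
$$
\tfrac12\one_{Y\in\mathcal A}-T\le Q\le\one_{Y\in\mathcal A^+}+T .
$$
\end{lem}

\begin{proof}
We combine Jackson's theorem with amplification, as in \cite{DGJSV}. Put
$A=\Lambda^6$. In the function $\max(0,1-\operatorname{dist}(x,\mathcal A))$ substitute
$x_i=A\cos\theta_i$, and convolve in each $\theta_i$ with a Jackson kernel of degree
$O(Ad)$. This gives a polynomial $Q_1(x)$ of total degree $O(Ad^2)$ which, on the
cube $[-A,A]^d$, takes values in $[0,1]$ and is within $\frac14$ of that function.

Let $B(s)$ be the probability of a majority of successes in $\lceil8\Lambda\rceil$
trials with success probability $s$. By Hoeffding's inequality,
$B\le e^{-\Lambda}$ on $[0,\frac14]$ and $B\ge1-e^{-\Lambda}$ on $[\frac34,1]$. The
degree of $B(Q_1)^2$ is at most some integer $D\asymp\Lambda^9$. Put
$$
Q=B(Q_1(Y))^2,\qquad T=e^{-\Lambda}+\sum_{i\le d}(2Y_i/A)^{2D}.
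$$
The inequalities are clear when $Y$ is in the cube. Otherwise $T\ge1$, and
Chebyshev's bound for the growth of a polynomial, on the line through $0$ and $Y$,
gives $Q\le(2\max_i|Y_i|/A)^D\le T$. Finally,
$\|(2Y_i/A)^{2D}\|_m\le(8Dm\Lambda^2/A^2)^D=O(m/\Lambda)^D$.
\end{proof}

We define $\Phi(t)$ by applying Lemma \ref{lem:cut} to $(H_j(t))_{j_1\le j\le j_2}$
and the event $\mathcal B(t)$, with $\Lambda=\ell^2$. We define $W$ by applying it with
$\Lambda=d=\lceil(\log y_2)^3\rceil$, $Y_i=U_{y_2}(i/d)$ and
$$
\mathcal A=\Big\{x:\ \frac1d\sum_{i\le d}e^{2x_i}\le C_1\lambda\log y_2\Big\},
$$
where $C_1$ is a large absolute constant. The moment hypothesis holds by
Khintchine's inequality. In both cases $Q$ and $T$ are short and $T$ is negligible.
We call the two error polynomials $T_\Phi$ and $T_W$.

We have $\|\sup|U_{y_2}'|\|_m\ll_m(\log y_2)^2$, so the indicator of the event
$\sup|U'_{y_2}|>d$ is negligible. Off this event,
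$\frac1d\sum_ie^{2Y_i}\asymp V_{y_2}\log y_2$. Hence, for an absolute constant $C_2$
and a negligible $T$,
\begin{equation}\label{eq:W}
\tfrac12\one_{V_{y_2}\le\lambda}-T\le W\le\one_{V_{y_2}\le C_2\lambda}+T .
\end{equation}

The first part of the next lemma is a variant of an inequality in \cite{HS}. For
$1\le\alpha\le2$ put
$$
g_j(t,\alpha)=(1+e^{-j})|N_j(t,\alpha/2)|^2+\big(2|P_j(t)|/j^{3/4}\big)^{2j}.
$$
This is a polynomial of length $X_j^{\,j}$. For $|v|\le1$ put
$\kappa(v)=\max(0,\lfloor\log(|v|L)\rfloor)$, with $\kappa(0)=0$. We say that $t$ and
$t'$ are \emph{linked at level $j$} if $\kappa(t-t')\le j$.

\begin{lem}\label{lem:exp}
We have $|N_j(t)|^\alpha\le g_j(t,\alpha)$ for $1\le\alpha\le2$.

Further, let $t_1,\dots,t_5\in[0,1]$, not necessarily distinct, let $|\alpha_i|\le2$,
and let $0\le a\le b\le\ell$ be integers. Put
$E_i=\exp\big(\alpha_i(U_{X_a}(t_i)-U_{X_b}(t_i))\big)$. Then
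$$
\E\,E_1\cdots E_5\ll\exp\Big(\sum_{a\le j<b}w_j\Big),\qquad
w_j=\frac14\sum_{\substack{1\le i,i'\le5\\ \kappa(t_i-t_{i'})\le j}}\alpha_i\alpha_{i'}.
$$
If $j_0\le a\le b\le j_2$, this remains true when any of the $E_i$ with
$1\le\alpha_i\le2$ are replaced by $\prod_{a\le j<b}g_j(t_i,\alpha_i)$.
\end{lem}

\begin{proof}
If $|P_j|\le j^{3/4}$, then $N_j(t,\gamma)=e^{\gamma P_j}(1+O(e^{-2j}))$ for
$0\le\gamma\le1$, and the first term of $g_j$ exceeds $|N_j|^\alpha$. Otherwise
$$
|N_j|\le e^{j^{3/4}}\big(|P_j|/j^{3/4}\big)^j\le\big(2|P_j|/j^{3/4}\big)^j,
$$
and the second term does.

Each prime $p>100$ in $(X_b,X_a]$ contributes to $\E\,E_1\cdots E_5$ the factor
$$
\exp\Big(\frac1{4p}\Big|\sum_i\alpha_ip^{-it_i}\Big|^2+O(p^{-3/2})\Big).
$$
The bound now follows from the standard estimate
$$
\sum_{p\le X_j}\frac{\cos(v\log p)}p=\ell-\max(j,\kappa(v))+O(1)\qquad(|v|\le1,\ 0\le j\le\ell).
$$

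For the last assertion, note that $\|P_j\|_m\ll\sqrt m$ for all $m\ge2$. So both
$\sum_{i>j}|P_j|^i/i!$ and the second term of $g_j$ have $L^m$ norm $O_m(e^{-j})$.
The same is true of the bounded variable $U_{X_j}-U_{X_{j+1}}-\Re P_j$. Hence
$$
\big\|g_j(t,\alpha)-\exp\big(\alpha(U_{X_j}(t)-U_{X_{j+1}}(t))\big)\big\|_m\ll_me^{-j}.
$$
The expectation factorises over $j$, and each factor is at least $1$ by Jensen's
inequality. The replacement therefore multiplies the $j$-th factor by $1+O(e^{-j})$.
\end{proof}

We call $w_j$ the \emph{weight} of level $j$. By independence, the lemma also
applies when the exponents $\alpha_i$ change with $j$ a bounded number of times.
Note that $U_{X_b}=0$ for $b=\lfloor\ell\rfloor$.

\begin{lem}\label{lem:chaos}
Uniformly for large $y$ and $\frac23\le q\le1$, with absolute constants,
$$
\E V_y^q\asymp\big(1+(1-q)\sqrt{\log\log y}\big)^{-q}.
$$
\end{lem}

\begin{proof}
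The function $z$ is again a Steinhaus function. Let
$\zeta_y(t)=\prod_{p\le y}(1-z(p)p^{-1/2-it})^{-1}$ and
$V'=(\log y)^{-1}\int_0^1|\zeta_y|^2$. The law of $\zeta_y$ is invariant under
translation in $t$. The upper bound
$\E V'^q\ll(1+(1-q)\sqrt{\log\log y})^{-q}$ is due to Harper \cite[Section 4]{H1};
see also \cite[Multiplicative Chaos Result 1]{H2}. By Plancherel's theorem,
$$
\frac1{\log y}\int_0^{\log y}\Big|\sum_{n\le e^u}z(n)\Big|^2e^{-u}\,du
\le\frac1{2\pi\log y}\int_{-\infty}^\infty\frac{|\zeta_y(t)|^2}{\frac14+t^2}\,dt .
$$
Take $q$-th powers and expectations. On the left use concavity and \eqref{eq:rmf}.
The right side becomes $\ll\sum_{m\in\mathbb Z}(1+m^2)^{-q}\,\E V'^q\ll\E V'^q$. This
gives the matching lower bound for $\E V'^q$.

It remains to compare $V_y$ with $V'$. We have $|F_y|^2\asymp|\zeta_y|^2e^{D}$, where
\begin{equation}\label{eq:D}
D(t)=\Re\sum_{100<p\le y}c_pf(p)^2p^{-1-2it},\qquad|c_p|\le4 .
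\end{equation}
Let $V$ be $V_y$ or $V'$, and let $\E'$ be the expectation with density
$V^q/\E V^q$. Changing one value $f(p)$ multiplies $V^q$ by $1+O(p^{-1/2})$. So under
$\E'$ the conditional density of $f(p)$, given $f$ at the smaller primes, is
$1+O(p^{-1/2})$. For any $b_p\ll(\log p)/p$, successive conditioning then gives
$$
\E'\exp\Big(\Re\sum_{100<p\le y} b_pf(p)^2\Big)\le\prod_p\big(1+O(p^{-3/2}\log p)\big)\ll1.
$$
Since $\sup e^{\pm D}\le\int_0^1e^{\pm D}(e^{D'}+e^{-D'})$, we get
$\E'\sup e^{|D|}\ll1$. Using this for both choices of $V$ gives
$\E V_y^q\asymp\E V'^q$.
\end{proof}

\begin{lem}\label{lem:mass}
There are absolute constants $K,K_1\ge1$ such that, in the range \eqref{eq:eta},
$$
\E\Big[\one_{V_{y_2}\le\lambda}\int_0^1\one_{\mathcal B(t)}|F_{y_1}(t)|^2\,dt\Big]\gg\Theta\log y_1 .
$$
\end{lem}

\begin{proof}
For fixed $t$, consider the tilted law with density proportional to
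$|F_{y_1}(t)|^2$. Under it the $f(p)$, $100<p\le y_1$, are independent with densities
$1+2\Re z(p)p^{-1/2-it}+O(1/p)$. The $p$-th term of $U_{y_1}(t)$ is $O(p^{-1/2})$. It
has tilted mean $1/p+O(p^{-3/2})$ and tilted variance $1/(2p)+O(p^{-3/2})$.

Let $\varepsilon>0$ be a small absolute constant. Write $V=V_{y_2}=V^-+V^0+V^+$,
splitting the integral according as $H_{j_2}(t)$ lies below, in, or above
$[-\varepsilon\sqrt\ell,\varepsilon\sqrt\ell]$. By Lemma \ref{lem:chaos},
$\E V^q\gg\Theta^q$.

Let $\log y_3=\sqrt{\log y_2}$. The tilted variance of $U_{y_2}(t)-U_{y_3}(t)$ is
$\asymp\ell$. By the Berry--Esseen theorem, this variable lies in any given interval of
length $2\varepsilon\sqrt\ell$ with tilted probability $O(\varepsilon)$. So the conditional
expectation of $V^0$, given $f(p)$ for $p\le y_3$, is $O(\varepsilon V_{y_3})$. By Jensen's
inequality and Lemma \ref{lem:chaos},
$$
\E(V^0)^q\ll\varepsilon^{2/3}\Theta^q .
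$$
By Lemma \ref{lem:chaos} and \eqref{eq:sup} we also have
\begin{align*}
\E\,V^q\one_{V>\lambda}&\le\lambda^{-\eta/2}\,\E V^{1-\eta/2}\ll e^{-K/2}\Theta^q,\\
\E\,(V^+)^q\one_{V\le\lambda}&\le\lambda^q\,\PP(\sup H_{j_2}>\varepsilon\sqrt\ell)
\ll e^{K/\eta-2\varepsilon\sqrt\ell}\,\Theta^q .
\end{align*}
Take $\varepsilon$ small, $K$ large and $K_1=K/\varepsilon$. Then
$\E(V^-\one_{V\le\lambda})^q\gg\Theta^q$, and H\"older's inequality gives
\begin{equation}\label{eq:deep}
\E\,V^-\one_{V\le\lambda}\gg\Theta .
\end{equation}

Now condition on $f(p)$ for $p\le y_2$, and let $t$ satisfy
$H_{j_2}(t)<-\varepsilon\sqrt\ell$. Under the tilted law, the differences
$H_j(t)-H_{j_2}(t)$ for $j_1\le j\le j_2$ are, up to $O(1)$, partial sums of
independent centred variables of size $o(1)$ and total variance $\asymp\ell$. By the
invariance principle, they all stay below $\varepsilon\sqrt\ell/2$ with probability
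$\gg_\varepsilon1$. In that case $\mathcal B(t)$ holds. So the conditional expectation of
$\one_{\mathcal B(t)}|F_{y_1}(t)|^2$ is $\gg|F_{y_2}(t)|^2\log y_1/\log y_2$, and the lemma
follows from \eqref{eq:deep}.
\end{proof}

\begin{lem}\label{lem:perron}
There is a function $\beta$, with $\beta(u)\asymp1/\log y_1$ on $I$, with the following
property. If $G$ depends only on the $f(p)$ with $100<p\le y_1$, and
$\|G\|_2^2\ll\log y_1$, then for $u\in I$ and $t\in[0,1]$,
$$
\E\,S(u)\overline{GZ(t)}=\frac{e^{iut}}{\frac12+it}\,\beta(u)\,\E\,F_{y_1}(t)\overline G+O(\ell^{-21}).
$$
\end{lem}

\begin{proof}
Write $Z(t)=\sum_bc(b)z(b)b^{-1/2-it}$, and define $c'(b)$ in the same way with one
factor $\Pi$ omitted. Then $0\le c(b)\le J!$, the function $c$ is supported on integers
free of primes up to $y_1$, and $\sum_bc'(b)/b\asymp e^{j_1}=L/\log y_1$. Put
$\psi(s)=\phi(s)/s$ and
$$
\beta(v)=\frac1L\sum_b\frac{c'(b)}b\,\psi\Big(\frac{v-\log b}L\Big).
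$$
Then $\beta\ll1/\log y_1$ and $\beta'\ll1/(L\log y_1)$ on $\R$. By the prime number
theorem, summing over the $J-1$ primes from $\Pi$ replaces $\psi$ by its $J$-fold
convolution, up to $o(1)$. This convolution is continuous and positive on
$(\delta/2,1-\delta/2)$. The remaining part of $b$ is at most $r^{\delta/1000}$, so
$\beta\gg1/\log y_1$ on $I$.

For all real $v$, the prime number theorem and integration by parts give
$$
\sum_{p\le e^v}\phi\Big(\frac{\log p}L\Big)p^{-1/2+it}
=\frac{e^{v(1/2+it)}}{\frac12+it}\Big(\frac{\psi(v/L)}L+O(L^{-2})\Big).
$$
Put $\tau(b)=h(b)f(b)\overline{z(b)}$. This number does not depend on $f$, is bounded by
$1$, and equals $1$ for squarefree $b$. The other $b\le e^v$ in the support of $c$
satisfy $\sum b^{-1/2}\ll e^{v/2}/y_1$. Therefore
\begin{equation}\label{eq:density}
\sum_{b\le e^v}c(b)\tau(b)b^{-1/2+it}
=\frac{e^{v(1/2+it)}}{\frac12+it}\Big(\beta(v)+O\Big(\frac1{L\log y_1}\Big)\Big).
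\end{equation}
Let $\gamma(a)=h(a)\,\E f(a)\overline G$. By independence and \eqref{eq:density},
\begin{align*}
\E\,S(u)\overline{GZ(t)}
&=e^{-u/2}\sum_{a\in\mathcal S(y_1)}\gamma(a)\sum_{b\le e^u/a}c(b)\tau(b)b^{-1/2+it}\\
&=\frac{e^{iut}}{\frac12+it}\sum_{a\in\mathcal S(y_1)}\frac{\gamma(a)}{a^{1/2+it}}
\Big(\beta(u)+O\Big(\frac{1+\log a}{L\log y_1}\Big)\Big).
\end{align*}
The main term is the one stated. By Bessel's inequality
$\sum|\gamma(a)|^2\ll\log y_1$, while
$\sum_{a\in\mathcal S(y_1)}(1+\log a)^2/a\ll(\log y_1)^3$. By the Cauchy--Schwarz
inequality, the error is $\ll(\log y_1)/L\le\ell^{-21}$.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:upper}}\label{sec:upper}

Put $a(t)=G^*(t)Z(t)/(\frac12+it)$ for $t\in[0,1]$, and write $F^\sharp=F^\sharp_{y_2}$.
For $0\le k\le j_2$ let $B_k(t)=\prod_{j_0\le j<k}|N_j(t)|$, so that
$$
|a(t)|\le2\,W^*\Phi^*(t)\,|F^\sharp(t)|\,|\Pi(t)|^JB_{j_2}(t).
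$$
We measure how atypical the point $t$ is by
$$
\omega(t)=\big(1+|\Pi(t)|^2\big)\max_{0\le k\le j_2}\Big(\frac{e^{0.9k}}{B_k(t)}\Big)^{1/5}.
$$
Both factors are at least $1$, and $\omega(t)$ is finite when $a(t)\ne0$. For
$M=1,2,4,\dots$ put
$$
a_M=a\,\one_{M\le\omega<2M},\qquad R_M(u)=\int_0^1a_M(t)e^{iut}\,dt,
$$
so that $R=\sum_MR_M$. By Lemma \ref{lem:chaos},
$\E\,V_{y_2}\one_{V_{y_2}\le C_2\lambda}\ll\lambda^\eta\Theta^q\ll\Theta$. With
\eqref{eq:W}, this gives
\begin{equation}\label{eq:WV}
\E\,W\int_0^1|F^\sharp|^2\ll\Theta\log y_2,\qquad
\E\,W\Big(\int_0^1|F^\sharp|^2\Big)^2\ll\lambda\Theta(\log y_2)^2 .
\end{equation}

\begin{lem}\label{lem:L2}
We have $\displaystyle\frac1L\int_{-\infty}^\infty\E_\chi|R_M(u)|^2\,du\ll\Theta/M$.
\end{lem}

\begin{proof}
By Plancherel's theorem, the left side is $\ll(ML)^{-1}\int_0^1\E_\chi|a|^2\omega\,dt$.
Bounding the maximum in $\omega$ by a sum and using Lemma \ref{lem:exp}, we get
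$$
|a|^2\omega\ll W|F^\sharp|^2\big(|\Pi|^{2J}+|\Pi|^{2J+2}\big)
\sum_{k\le j_2}e^{0.18k}\prod_{j<k}g_j(t,1.8)\prod_{j\ge k}g_j(t,2),
$$
where $j_0\le j<j_2$ in the products. The right side is a polynomial of length less
than $r$, so \eqref{eq:orth} applies. The levels $j<k$ have weight $0.81$, and the
others have weight $1$. By independence and \eqref{eq:WV},
$$
\int_0^1\E_\chi|a|^2\omega\,dt\ll\Theta\log y_2\sum_{k\ge0}e^{j_2-0.01k}\ll\Theta L.
\qedhere
$$
\end{proof}

\begin{lem}\label{lem:L4}
We have $\displaystyle\frac1L\int_{-\infty}^\infty\E_\chi|R_M(u)|^4\,du\ll M^{2J+10}\lambda\Theta$.
\end{lem}

\begin{proof}
By Plancherel's theorem, $\int|R_M|^4=2\pi\int|a_M*a_M|^2$. Putting the four variables
in increasing order, we obtain for every $\chi$
$$
\int_{-\infty}^\infty|R_M(u)|^4\,du\ll\iiint\prod_{i=1}^4|a_M(t_i)|\,dt_1\,dv\,dv',
$$
where $v,v'\ge0$, all $t_i$ lie in $[0,1]$, and
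$$
t_2=t_1+v,\qquad t_3=t_2+v',\qquad t_4=t_3+v .
$$
Put $k=\min(\kappa(v),j_2)$, $k'=\min(\kappa(v'),j_2)$ and $m=\max(k,k')$. The set of $v$
giving a fixed $k<j_2$ has measure $\ll e^k/L$, and likewise for $v'$.

On the support of $a_M$ we have $|\Pi(t)|^J\ll M^{J/2}$ and $1\ll M^5e^{-0.9k}B_k(t)$. We
use the first bound at all four points, and the second at $t_1$ and $t_4$. By Lemma
\ref{lem:exp},
$$
\prod_{i=1}^4|a_M(t_i)|\ll M^{2J+10}\,W^*\Phi^*(t_1)\,\mathcal F\,\mathcal G,
$$
where
\begin{align*}
\mathcal F&=\big(|F^\sharp(t_1)|^2+|F^\sharp(t_2)|^2\big)\big(|F^\sharp(t_3)|^2+|F^\sharp(t_4)|^2\big),\\
\mathcal G&=e^{-1.8k}\prod_{j_0\le j<j_2}\ \prod_{i=1}^4g_j(t_i,\alpha_{ij}).
\end{align*}
Here $(\alpha_{1j},\dots,\alpha_{4j})$ is $(2,1,1,2)$ for $j<k$ and $(1,1,1,1)$ for
$j\ge k$. The long polynomial has disappeared. After bounding $W^*\Phi^*(t_1)$ by $W$,
by $1$ or by $\Phi(t_1)$, we may apply \eqref{eq:orth}. We have to show that
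\begin{equation}\label{eq:goal}
\frac1L\iiint\E_\chi\big[W^*\Phi^*(t_1)\mathcal F\mathcal G\big]\,dt_1\,dv\,dv'\ll\lambda\Theta .
\end{equation}
Note that $\lambda\Theta\ge\Theta^2\ge1/\ell$.

The weights of the levels $j<m$ are as follows.
\begin{itemize}
\item If $j<\min(k,k')$, no two points are linked. The weight is $\frac14(4+1+1+4)=\frac52$.
\item If $k'\le j<k$, only $t_2$ and $t_3$ are linked. The weight is $\frac14(4+4+4)=3$.
\item If $k\le j<k'$, the linked pairs are $t_1,t_2$ and $t_3,t_4$. The weight is $\frac14(4+4)=2$.
\end{itemize}
Together with the factor $e^{-1.8k}$, these levels contribute
\begin{equation}\label{eq:top}
\ll\exp\big(2m-1.3k+\tfrac12(m-k')\big).
\end{equation}

\emph{Case 1: $k<k'=j_2$.} We bound $W^*\Phi^*$ by $W$. The variables $W\mathcal F$ and
$\mathcal G$ are independent, and $\E\mathcal G\ll e^{2j_2-1.3k}$ by \eqref{eq:top}. For
fixed $v$, the integral of $\mathcal F$ over $t_1$ and $v'$ is at most
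$4(\int_0^1|F^\sharp|^2)^2$. By \eqref{eq:WV}, the contribution to \eqref{eq:goal} is
$$
\ll\frac1L\sum_{k\ge0}\frac{e^k}L\,e^{2j_2-1.3k}\,\lambda\Theta(\log y_2)^2\ll\lambda\Theta .
$$

\emph{Case 2: $k=j_2$.} We bound $W^*\Phi^*$ by $1$ and use
$\E\mathcal F\ll(\log y_2)^4$. The $v'$ giving a fixed $k'\le j_2$ have measure
$\ll e^{k'-j_2}$. By \eqref{eq:top}, the contribution is
$$
\ll\frac{(\log y_2)^4}L\sum_{k'\le j_2}e^{0.7j_2-(j_2-k')/2}\ll L^{-1/4}.
$$

\emph{Case 3: $m<j_2$.} We bound $W^*\Phi^*$ by $\Phi(t_1)$ and apply \eqref{eq:orth}.
Put $m'=\max(m,j_1)$. By the construction of $\Phi$,
$$
\Phi(t_1)\le\exp\big(2-2(\log\ell)^2+2(\ell-m')-2U_{X_{m'}}(t_1)\big)+T_\Phi .
$$
With a negligible error we drop $T_\Phi$ and replace $F^\sharp$ by $F_{y_2}$, whose
modulus is $\asymp e^{U_{y_2}}$. At the levels $j\ge m+2$ all four points are linked.
The exponents add up to $4$ for $m\le j<m'$, and to $2$ for $j\ge m'$. So, apart from
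$O(1)$ levels, the weights in these two ranges are $4$ and $1$. By Lemma \ref{lem:exp}
and \eqref{eq:top}, the expectation is
$$
\ll\exp\big(2m-1.3k+\tfrac12(m-k')+4(m'-m)+3(\ell-m')-2(\log\ell)^2\big).
$$
We multiply by $L^{-3}e^{k+k'}$ and use $m'-m\le j_1$. The contribution to
\eqref{eq:goal} is
$$
\ll e^{j_1-2(\log\ell)^2}\sum_{k,k'<j_2}e^{-0.3k-(m-k')/2}\ll1/\ell .
$$
The three cases together prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
We take norms with respect to the product of $\E_\chi$ and $du/L$. We have
$1/\rho=(1-\theta)/2+\theta/4$ with $\theta=2\eta/q\le3\eta$. By H\"older's inequality and
Lemmas \ref{lem:L2} and \ref{lem:L4}, the $L^\rho$ norm of $R_M$ is
$$
\ll\Theta^{1/2}\,e^{K\theta/(4\eta)}\,M^{-1/2+\theta(J+6)/2}\ll\Theta^{1/2}M^{-1/4},
$$
since $\eta\le\eta_0$. Summing over $M=1,2,4,\dots$ completes the proof.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:lower}}\label{sec:lower}

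We first compare $F^\sharp_{y_2}\prod_{j_1\le j<j_2}N_j$ with $F_{y_1}$. In both, the
coefficient of $f(n)n^{-1/2-it}$ is bounded by $1$ and supported on $\mathcal S(y_1)$. The
coefficients agree unless one of the following holds:
\begin{itemize}
\item the $y_2$-smooth part of $n$ exceeds $r^{\delta/1000}$;
\item $p^2\mid n$ for some $p>y_2$;
\item $n$ has more than $j$ prime factors in $(X_{j+1},X_j]$ for some $j_1\le j<j_2$.
\end{itemize}
The sum of $1/n$ over such $n$ is
$\ll(L^{-1}+\sum_{j\ge j_1}2^j/j!)\log y_1\ll\ell^{-42}\log y_1$. Since
$W\Phi\le(1+T_W)(1+T_\Phi)$, it follows that
\begin{equation}\label{eq:GF}
\|G(t)-W\Phi(t)F_{y_1}(t)\|_2\ll\ell^{-21}\sqrt{\log y_1},\qquad\|G(t)\|_2^2\ll\log y_1 .
\end{equation}

Next, $0\le W\Phi-W^*\Phi^*\le T_W\Phi+T_\Phi$. So $|(G-G^*)Z|^2$ is bounded pointwise by
a negligible polynomial of length less than $r$, and
$\E_\chi|(G-G^*)Z|^2\ll L^{-2}$. As $\E_\chi|S(u)|^2\le1$, we may replace $G^*$ by $G$ in
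$\E_\chi S(u)\overline{R(u)}$ with an error $O(1/L)$. For $u\in I$ the polynomial
$S(u)\overline{G(t)Z(t)}$ has length less than $r$. By \eqref{eq:orth} and Lemma
\ref{lem:perron},
\begin{equation}\label{eq:corr}
\E_\chi S(u)\overline{R(u)}=\beta(u)\int_0^1\frac{\E\,F_{y_1}(t)\overline{G(t)}}{\frac14+t^2}\,dt+O(\ell^{-21}).
\end{equation}
By \eqref{eq:GF} we may replace the numerator by $\E\,W\Phi(t)|F_{y_1}(t)|^2$, with the
same error term. By Lemma \ref{lem:cut} and \eqref{eq:W},
$W\Phi(t)\ge\frac14\one_{V_{y_2}\le\lambda}\one_{\mathcal B(t)}$ up to a negligible term. Lemma
\ref{lem:mass} now shows that the main term is $\gg\Theta$. Since $\Theta\ge\ell^{-1/2}$,
it dominates the error, and Lemma \ref{lem:lower} is proved. \qed

\section{PROOF OF LEMMA \ref{lem:every}}\label{sec:every}

Let $\mathcal A(t)$ be the event
$$
H_j(t)\le\log\ell\quad(j_1\le j\le\ell),\qquad H_{j_1}(t)\ge-2\log\ell,
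$$
and let $\mathcal A^+(t)$ be the event with each inequality relaxed by $1$. Let $\Psi(t)$
be the short polynomial which Lemma \ref{lem:cut} attaches to $\mathcal A(t)$, with
$\Lambda=\ell^2$. In this section we put
$$
G(t)=\Psi(t)F^\sharp_{y_1}(t),\qquad G^*(t)=\min(\Psi(t),1)F^\sharp_{y_1}(t),
$$
and define $R_1(u)$ by the integral \eqref{eq:R}.

We begin with the correlation. A theorem of Arguin--Belius--Harper \cite{ABH} states that
$$
\sup_{t\in[0,1]}\ \Re\sum_{p\le y}\frac{z(p)}{p^{1/2+it}}=\log\log y-\big(\tfrac34+o(1)\big)\log\log\log y
$$
in probability as $y\to\infty$. The second order part of $U_y$ has the form
\eqref{eq:D}. Its supremum has bounded expectation, because it and its derivative have
bounded variance. Together with \eqref{eq:sup}, this shows that with probability
$1-o(1)$,
$$
\sup|F_{y_1}|\ge\frac{2\log y_1}\ell,\qquad\sup|F_{y_1}'|\le\ell(\log y_1)^2,\qquad
\max_{j_1\le j\le\ell}\sup H_j\le\log\ell .
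$$
When these hold, $|F_{y_1}(t)|\ge(\log y_1)/\ell$ on an interval of length
$1/(\ell^2\log y_1)$, and $\mathcal A(t)$ holds on that interval. Hence
$$
\E\int_0^1\Psi(t)|F_{y_1}(t)|^2\,dt\gg\ell^{-4}\log y_1 .
$$
The derivation of \eqref{eq:corr} applies to the present $G$, and $G-\Psi F_{y_1}$ is
negligible. Therefore $|\E_\chi S(u)\overline{R_1(u)}|\gg\ell^{-4}$.

We turn to the moment of order $s=2+2/J$. We have
$|G^*|\le\nu:=\Psi\cdot(L+|F^\sharp_{y_1}|^2/L)$. By H\"older's inequality,
\begin{align*}
|R_1(u)|^s&\ll\Big(\int_0^1\nu\Big)^{s-1}\int_0^1\nu|Z|^s\\
&\le\Big(1+\Big(\int_0^1\nu\Big)^2\Big)\int_0^1\nu\,|\Pi|^{2J+2}\Big(1+\prod_{j_0\le j<j_1}|N_j|^4\Big).
\end{align*}
The last expression is a polynomial of length less than $r$. Also
$\E\prod_{j_0\le j<j_1}|N_j|^4\ll e^{4j_1}$ by Lemma \ref{lem:exp}. By \eqref{eq:orth} and
independence,
$$
\E_\chi|R_1(u)|^s\le\ell^{O(1)}\Big(1+\E\Big(\int_0^1\nu\Big)^3\Big).
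$$
Up to a negligible term, $\nu(t)\ll\ell^2L\,\one_{\mathcal A^+(t)}$. So it remains to prove
\begin{equation}\label{eq:three}
L^3\iiint_{0\le t_1\le t_2\le t_3\le1}
\PP\big(\mathcal A^+(t_1)\cap\mathcal A^+(t_2)\cap\mathcal A^+(t_3)\big)\,dt_1\,dt_2\,dt_3\le\ell^{O(1)}.
\end{equation}
Put $k=\max(\kappa(t_2-t_1),j_1)$, $k'=\max(\kappa(t_3-t_2),j_1)$ and
$$
\Sigma=U_{y_1}(t_2)+\big(U_{y_1}(t_1)-U_{X_k}(t_1)\big)+\big(U_{y_1}(t_3)-U_{X_{k'}}(t_3)\big).
$$
If the three events hold, then $\Sigma\ge\ell+k+k'-O(\log\ell)$. The point $t_1$ occurs in
$\Sigma$ only at the levels $j_1\le j<k$, where it is linked to neither of the other
points. The same is true of $t_3$ at the levels $j_1\le j<k'$. Lemma \ref{lem:exp}
therefore gives $\E e^{2\Sigma}\ll e^{\ell+k+k'}$. By Markov's inequality, the probability in
\eqref{eq:three} is at most $\ell^{O(1)}L^{-1}e^{-k-k'}$. The triples with given $k$ and
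$k'$ have measure $\ll e^{k+k'}/L^2$, and there are $O(\ell^2)$ pairs $(k,k')$. This
proves \eqref{eq:three}, and with it Lemma \ref{lem:every}. \qed

\end{document}
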